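\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title{\textsc{Justifiable Plans and Partial Bayesian Updating}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Partial bayesian updating (PB) applies Bayes' rule to the priors that pass a likelihood ratio test. I characterize PB with one axiom: the act chosen after an event must be the best ex-ante plan for some sufficiently good prize paid outside that event. The result holds on any state space and for every nonnull event, and it does not assume that conditional preferences are maxmin. It corrects and extends the main theorem of \citet{Kovach}, one of whose axioms PB can violate. I also determine when finite data can refute PB. If any finite set of certainty equivalents does so, then five do, and five is optimal. Some violations escape all finite data, so no finitely refutable axioms characterize PB. Versions of the axiom deliver a constant threshold and extend PB to agents who are not ambiguity averse.

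\medskip
\noindent\textbf{Keywords:} Ambiguity, Dynamic Consistency, Partial Bayesian Updating, Likelihood Ratio, Empirical Content

\section{Introduction}

The choices described by \citet{Ellsberg} are often explained by letting an agent hold a set of priors and rank acts by their lowest expected utility. This is the maxmin expected utility (MEU) model of \citet{GS89}. The model is silent about learning. News bears on the states, but it also bears on the priors, since some of them anticipated it better than others.

Consider Nora, whose firm is waiting for a drug to be approved. The drug may be approved and sell well ($s_1$), be approved and sell poorly ($s_2$), or be rejected ($s_3$). Her priors are the mixtures of four forecasts,
\[
v_1=(\tfrac12,\tfrac12,0),\quad v_2=(\tfrac18,\tfrac38,\tfrac12),\quad v_3=(0,\tfrac14,\tfrac34),\quad v_4=(\tfrac14,0,\tfrac34).
\]
She learns that the drug is approved, $A=\{s_1,s_2\}$, and must build a small plant, build a large one, or exit. Under full bayesian updating (FB) she conditions all of her priors on $A$. Under maximum likelihood updating (ML) she conditions only $v_1$. Under the \textbf{partial bayesian updating} (PB) of \citet{Kovach}, she conditions the priors under which $A$ is at least $\rho$ times as likely as it is under $v_1$. With the payoffs of Example~\ref{ex:nora}, FB tells her to exit, ML to build the large plant, and PB with $\rho=\frac12$ to build the small one.

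Could Nora have planned on the small plant before the news? That depends on what she would receive if the drug were rejected. If she would receive little, her best plan is to exit, and if she would receive a great deal, it is to build the large plant. For an intermediate prize it is to build the small plant. So her choice is dynamically consistent, provided that we may choose the prize in the contingency that did not occur.

In this paper I show that this property characterizes PB. The axiom, \textbf{Justifiable Planning}, asks that the act chosen from a finite menu after $A$ be the best ex-ante plan for some prize outside $A$ that is at least as good as the chosen act. It makes no reference to priors or likelihoods. Given standard postulates, it holds if and only if the agent uses PB (Theorem~\ref{thm:main}).

The existing characterization is Theorem~1 of \citet{Kovach}. It takes a finite state space, events to which every prior gives positive probability, and consequentialist MEU preferences after each event. It then adds two axioms, Weak Planning Consistency and Monotone Reduction Consistency. I allow any state space and any event to which some prior gives positive probability. I derive consequentialism, conditional ambiguity aversion and Weak Planning Consistency. Moreover, Monotone Reduction Consistency is not necessary for PB. It fails in Kovach's own first example, and when the set of priors has an interior his axioms admit only FB and ML (Proposition~\ref{prop:mrc}).

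Section~\ref{sec:prop} asks how far the characterization can be simplified or extended. First, no bound can be placed on the size of the menus (Proposition~\ref{prop:menu}). Second, one would like to remove the words ``for some prize'' and have axioms whose violations always show up in finite data, as with the characterization of FB by \citet{Pires}. This is impossible, and Theorem~\ref{thm:test} identifies the obstruction exactly. Apart from an explicit class of refinements of ML, which no finite data can tell from PB, every MEU violation is exposed by five certainty equivalents. Four are not always enough. Finally, I characterize a constant threshold (Theorem~\ref{thm:const}) and dispense with ambiguity aversion altogether (Theorem~\ref{thm:dual}).

\subsection{Related literature}

The idea of obtaining conditional preferences from ex-ante plans, by fixing what is paid outside the event, is due to \citet{GS93}. They obtain ML for convex capacities by paying the best prize. \citet{Pires} obtains FB by paying the conditional certainty equivalent. \citet{Cheng} characterizes ML for general MEU preferences with sufficiently good prizes, and combines these with Pires's prize to characterize relative maximum likelihood updating, a different compromise between FB and ML. My axiom builds on this line of work. It allows the whole range of prizes between the two and lets the prize depend on the menu.

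\citet{HK} also study dynamic consistency relative to a menu, but there the conditional preference itself depends on the menu. The existential form of my axiom, and its name, recall the justifiable preferences of \citet{LT}.

Likelihood ratio thresholds appear in \citet{ES} and, as the $\alpha$-cut rule, in \citet{Cattaneo}. \citet{Hill} axiomatizes a more general rule based on confidence in beliefs, which contains PB but does not single it out. \citet{CFIL} represent preferences without ambiguity aversion by families of sets of priors and extend FB to them. Theorem~\ref{thm:dual} does the same for PB. The link between the form of an axiom and its refutability is studied by \citet{CES}. The Lagrangian formula behind my proofs resembles that of \citet{RU} for conditional value-at-risk.

\section{Model and notation}\label{sec:model}

Let $S$ be any set of states and $\Sigma$ an algebra of events. Consequences, or prizes, form a convex subset $X$ of a vector space. The set $\F$ of acts consists of the finite-valued measurable maps from $S$ to $X$, and prizes are identified with constant acts. Mixtures are taken state by state. The act $fAg$ equals $f$ on $A$ and $g$ elsewhere. I call $fAz$, with $z\in X$, a \emph{plan}. The set $\Delta(S)$ of finitely additive probabilities carries the topology of eventwise convergence, in which it is compact. If $\pi(A)>0$, then $\pi_A$ is the Bayesian update of $\pi$.

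The agent has an ex-ante preference $\succsim\,=\,\succsim_S$ and conditional preferences $\succsim_A$ on $\F$. An event $A$ is \emph{nonnull} if $z\succ xAz$ whenever $z\succ x$. A preference has the \textbf{MEU representation} $(u,\C)$ if it is represented by $\min_{\pi\in\C}\int u(f)\,d\pi$, where $u:X\to\R$ is affine and nonconstant and $\C\subseteq\Delta(S)$ is nonempty, closed and convex. When $\succsim$ has this form, $A$ is nonnull if and only if
\[
m_A:=\max_{\pi\in\C}\pi(A)>0 .
\]

\begin{definition}
Let $\succsim$ have the MEU representation $(u,\C)$ and let $A$ be nonnull. Then $\succsim_A$ is a \textbf{PB update} of $\succsim$ with threshold $\rho\in[0,1]$ if it has the MEU representation $(u,\C_A^\rho)$, where
\[
\C_A^\rho=\operatorname{cl}\{\pi_A\mid \pi\in\C,\ \pi(A)>0,\ \pi(A)\ge\rho\, m_A\}.
\]
\end{definition}

The set $\C_A^\rho$ is convex, because conditioning maps segments onto segments. The closure matters only if $\rho=0$ and some prior rules out $A$. FB is the case $\rho=0$ and ML is the case $\rho=1$. When all priors give $A$ positive probability, this is the definition of \citet{Kovach}.

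\begin{example}\label{ex:nora}
Let $\C=\conv\{v_1,\dots,v_4\}$ and measure prizes in utility. In states $(s_1,s_2)$ the small plant $f$ pays $(24,-8)$, the large plant $g$ pays $(47,-17)$, and exit $x$ pays $(-1,-1)$. The posterior probability of $s_1$ ranges over $[0,1]$ under FB, ranges over $[\frac14,\frac23]$ when $\rho=\frac12$, and equals $\frac12$ under ML.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{Utility after $A$}&\multicolumn{3}{c}{Ex-ante utility of the plan}\\
& FB & $\rho=1/2$ & ML & $z=0$ & $z=8$ & $z=40$\\
\midrule
$f$ & $-8$ & $\mathbf{0}$ & $8$ & $-2$ & $\mathbf{4}$ & $8$\\
$g$ & $-17$ & $-1$ & $\mathbf{15}$ & $-17/4$ & $7/4$ & $\mathbf{15}$\\
$x$ & $\mathbf{-1}$ & $-1$ & $-1$ & $\mathbf{-1}$ & $-1$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
The PB choice $f$ is the best plan when $z=8$. It is not the best plan when $z$ is its conditional certainty equivalent, $0$, or when $z$ is very large.
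\end{example}

\section{Behavioral foundations}\label{sec:found}

I begin with the standard postulates.

\begin{axiom}[Regularity]
There are prizes $x\succ y$, and for each nonnull $A$ the relation $\succsim_A$ is a weak order with the following properties.
\begin{itemize}
\item \emph{Certainty independence:} $f\succsim_A g\iff\lambda f+(1-\lambda)x\succsim_A\lambda g+(1-\lambda)x$, for all $x\in X$ and $\lambda\in(0,1]$.
\item \emph{Continuity:} if $f\succ_A g\succ_A h$, then $\lambda f+(1-\lambda)h\succ_A g\succ_A\gamma f+(1-\gamma)h$ for some $\lambda,\gamma\in(0,1)$.
\item \emph{Monotonicity:} if $f(s)\succsim_A g(s)$ for all $s\in S$, then $f\succsim_A g$.
\item \emph{Unchanged tastes:} $\succsim_A$ and $\succsim$ agree on $X$.
\end{itemize}
\end{axiom}

\begin{axiom}[Ex-Ante Ambiguity Aversion]
If $f\sim g$, then $\lambda f+(1-\lambda)g\succsim f$ for all $\lambda\in[0,1]$.
\end{axiom}

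Together these give $\succsim$ an MEU representation \citep{GS89}. They do not make $\succsim_A$ ambiguity averse, and they do not make it ignore payoffs outside $A$.

To \emph{rescale} a list of acts is to replace each act $f$ in it by $f'=\lambda f+(1-\lambda)w$, using the same $\lambda\in(0,1]$ and $w\in X$ throughout. By certainty independence, this changes no ranking among them.

\begin{axiom}[Justifiable Planning at $A$]
If $f\succ_A g_i$ for $i=1,\dots,n$, then for some rescaling and some prize $z\succsim_A f'$,
\[
f'Az\succ g_i'Az\quad\text{for }i=1,\dots,n .
\]
\end{axiom}

Rescaling only makes room for $z$ when good prizes are scarce. If $u$ is unbounded above, it can be omitted. The axiom then says that Nora never picks an act which, for every prize at least as good as that act, she could have matched or beaten with another plan from the same menu.

\begin{theorem}\label{thm:main}
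Suppose Regularity and Ex-Ante Ambiguity Aversion hold. For every nonnull $A$, the following are equivalent:
\begin{itemize}
\item[(i)] Justifiable Planning holds at $A$.
\item[(ii)] $\succsim_A$ is a PB update of $\succsim$.
\end{itemize}
\end{theorem}

To see the connection, note that a better prize outside $A$ pushes the worst case toward priors under which $A$ is likely. The prize therefore acts as a Lagrange multiplier on the constraint $\pi(A)\ge\rho m_A$, which is why PB satisfies the axiom. Conversely, an agent who does not use PB is more selective among her priors for some acts than for others. An act for which she is too selective can be matched, at every prize, by one of finitely many copies of a rejected act, taken at different stakes. In particular, it suffices to impose the axiom when $g_1,\dots,g_n$ are mixtures of a single act and a single prize.

The threshold can be read off from behavior. Let
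\begin{equation}\label{eq:rhostar}
\rho^*(A)=\inf\big\{r\in[0,1]\ \big|\ gAz\succsim (rx+(1-r)z)Az\text{ for some $g,x,z$ with } z\succ x\succsim_A g\big\}.
\end{equation}
The next result extends Proposition~2 of \citet{Kovach} to the present setting.

\begin{proposition}\label{prop:unique}
If $\succsim_A$ is a PB update, then $\rho^*(A)$ is a threshold for it. It is the only one, unless $\succsim_A$ is the FB update, in which case the set of thresholds is $[0,\rho^*(A)]$.
\end{proposition}

\subsection{Comparison with objective randomizations}

The first axiom of \citet{Kovach} is \textbf{Weak Planning Consistency} (WPC) at $A$: if $fAx\succsim x$, then $f\succsim_A x$. Every PB update satisfies it.

For his second axiom, let $S$ be finite, let $\Sigma=2^S$, and suppose that all priors give $A$ positive probability. Write $f^\alpha=\sum_s\alpha(s)f(s)$ for $\alpha\in\Delta(S)$. By separation, $f^\alpha\succsim f$ for all $f$ if and only if $\alpha\in\C$. So when $\succsim_A$ has the MEU representation $(u,\C_A)$, \textbf{Monotone Reduction Consistency} (MRC), which is phrased in terms of these randomizations, says exactly that
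\[
\alpha,\alpha'\in\C,\quad \alpha(A)\ge\alpha'(A),\quad \alpha'_A\in\C_A\quad\Longrightarrow\quad\alpha_A\in\C_A .
\]
PB need not satisfy this, because a discarded prior can have the same update as a retained one.

\begin{example}
In Example~1 of \citet{Kovach}, $\C$ is the convex hull of $\pi_1=(\frac9{20},\frac9{20},\frac1{10})$, $\pi_2=(\frac35,\frac15,\frac15)$ and $\pi_3=(\frac1{10},\frac3{10},\frac35)$, and $A$ consists of the first two states. With $\rho=\frac{13}{18}$, the posterior probability of the first state ranges over $[\frac{11}{26},\frac34]$. Take
\[
\alpha'=\tfrac13\pi_2+\tfrac23\pi_3=(\tfrac4{15},\tfrac4{15},\tfrac7{15}),\qquad
\alpha=\tfrac25\pi_1+\tfrac35\pi_3=(\tfrac6{25},\tfrac9{25},\tfrac25).
\]
Then $\alpha(A)=\frac35>\frac8{15}=\alpha'(A)$. The update $\alpha'_A=(\frac12,\frac12,0)$ belongs to $\C_A^\rho$, but $\alpha_A=(\frac25,\frac35,0)$ does not. Hence the implication from the representation to the axioms in Kovach's Theorem~1 fails.
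\end{example}

\begin{proposition}\label{prop:mrc}
In this setting, suppose WPC and MRC hold at $A$. If two priors in $\C$ have the same update but give $A$ different probabilities, then $\succsim_A$ is the FB update or the ML update.
\end{proposition}

Such priors exist whenever $A\ne S$ and $\C$ has a nonempty interior in $\Delta(S)$. The example could be avoided by comparing only priors that maximize the probability of $A$ among those with the same update, as Kovach does in his Theorem~3. That condition still works with the priors themselves, each identified through a comparison involving every act.

\section{Properties of partial bayesian updating}\label{sec:prop}

\subsection{The size of the menu}

Dynamic consistency is usually stated for pairs of acts. For Justifiable Planning, neither pairs nor menus of any other fixed size will do.

\begin{proposition}\label{prop:menu}
For every $n$ there are MEU preferences $\succsim$ and $\succsim_A$ on three states, with $\C_A^1\subseteq\C_A\subseteq\C_A^0$, such that Justifiable Planning holds for all lists of at most $n$ rivals $g_i$, but $\succsim_A$ is not a PB update.
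\end{proposition}

\subsection{Refuting PB with finite data}

Fix $u$ and a nonnull $A$, and let $\succsim$ and $\succsim_A$ have the MEU representations $(u,\C)$ and $(u,\C_A)$. An \emph{observation} is an act together with either its ex-ante or its conditional certainty equivalent. A set of observations \emph{refutes PB} if there is no set of priors $\C'$ for which $A$ is nonnull, and no threshold $\rho'$, such that $(u,\C')$ and its PB update reproduce them. The analyst thus knows neither the priors nor the threshold.

Let $M=\{\pi\in\C\mid\pi(A)=m_A\}$. A \emph{worst case} for $h\in\F$ is a minimizer of $\int u(h)\,d\pi$ over $\C$.

\begin{definition}
Say that $\succsim_A$ is a \textbf{hidden refinement of ML} if $\C_A\subsetneq\C_A^1$ and every act that has a worst case in $M$ has a worst case $\pi\in M$ with $\pi_A\in\C_A$.
\end{definition}

Such an agent discards even some maximum likelihood priors, so she does not use PB. But no single act ever forces the analyst to attribute those priors to her.

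\begin{theorem}\label{thm:test}
Suppose $\succsim_A$ is not a PB update of $\succsim$.
\begin{itemize}
\item[(i)] If $\succsim_A$ is not a hidden refinement of ML, then some set of at most five observations refutes PB.
\item[(ii)] If it is a hidden refinement of ML, then no finite set of observations refutes PB.
\item[(iii)] Hidden refinements exist with three states. There are none if $\C$ has finitely many extreme points.
\item[(iv)] In (i), five cannot be replaced by four, even with three states.
\end{itemize}
\end{theorem}

The bound does not depend on the number of states or on the shape of $\C$. Since finitely many comparisons of acts are settled by finitely many certainty equivalents, (ii) and (iii) have a further consequence. Suppose an axiom on $(\succsim,\succsim_A)$ is necessary for PB and each of its violations is witnessed by finitely many comparisons. Then every hidden refinement satisfies it. So no collection of such axioms, finite or infinite, characterizes PB among MEU preferences.

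\subsection{Event-independent inference}

To compare plans on different events, I use a prize $y$ as a common yardstick.

\begin{axiom}[Uniform Justifiable Planning on $\A$]
Let $A,B_1,\dots,B_n\in\A$. If $f\succ_A x$ and $x\succsim_{B_i}g_i$ for all $i$, then for some rescaling there are prizes $z\succsim y$ such that $z\succsim_A f'$,
\[
f'Az\succ yAz,\qquad\text{and}\qquad yB_iz\succsim g_i'B_iz\quad\text{for all } i.
\]
\end{axiom}

When every $B_i$ equals $A$, the two comparisons chain together and give Justifiable Planning.

\begin{theorem}\label{thm:const}
Suppose Regularity and Ex-Ante Ambiguity Aversion hold, and let $\A$ be any nonempty family of nonnull events. The following are equivalent:
\begin{itemize}
\item[(i)] Uniform Justifiable Planning holds on $\A$.
\item[(ii)] There is one $\rho\in[0,1]$ such that, for every $A\in\A$, $\succsim_A$ is the PB update with threshold $\rho$.
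\end{itemize}
\end{theorem}

\subsection{Updating without ambiguity aversion}

Regularity alone covers Choquet and $\alpha$-maxmin preferences. It gives $\succsim$ a \emph{dual-self representation}
\[
\max_{\C\in\PP}\ \min_{\pi\in\C}\int u(f)\,d\pi ,
\]
where $\PP$ is a family of nonempty closed convex sets of priors.\footnote{See \citet{CFIL} for finite $S$. The appendix gives the short argument for general $S$.} Now let $m_A=\min_{\C\in\PP}\max_{\pi\in\C}\pi(A)$, which is positive exactly when $A$ is nonnull. For a finite-valued measurable $\varphi:S\to\R$, let
\begin{equation}\label{eq:V}
V_A^\rho(\varphi)=\sup_{\C\in\PP}\ \inf\Big\{\int\varphi\,d\pi_A\ \Big|\ \pi\in\C,\ \pi(A)>0,\ \pi(A)\ge\rho\, m_A\Big\}.
\end{equation}
This applies one likelihood cutoff inside every set of priors. It is PB when $\PP=\{\C\}$, and by Lemma~\ref{lem:dual} it does not depend on which $\PP$ represents $\succsim$. To characterize it, I ask that one prize work against all rejected acts at once.

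\begin{axiom}[Strong Justifiable Planning at $A$]
If $f\succ_A x$ and $z\succ x$, then there is $\lambda\in(0,1]$ such that, with $z'=\lambda x+(1-\lambda)z$,
\[
(\lambda f+(1-\lambda)x)Az'\succ gAz'\quad\text{for every $g$ with }x\succsim_A g .
\]
\end{axiom}

\begin{theorem}\label{thm:dual}
Suppose Regularity holds. For every nonnull $A$, the following are equivalent:
\begin{itemize}
\item[(i)] WPC and Strong Justifiable Planning hold at $A$.
\item[(ii)] For some $\rho\in[0,1]$, $\succsim_A$ is represented by $f\mapsto V_A^\rho(u\circ f)$.
\end{itemize}
\end{theorem}

\section{Conclusion}

FB and ML are known to agree with ex-ante planning for a particular prize outside the observed event. PB is the rule that results when this prize may vary with the menu, as long as it is no worse than the act chosen. Neither the unbounded menus nor the existential quantifier can be removed from this description, yet any violation that finite data can detect is detected by five certainty equivalents. All of the results use certainty independence. I leave open what Justifiable Planning implies without it.

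\appendix
\section{Proofs}

Let $B_0$ be the space of finite-valued measurable real functions on $S$. By \citet[Lemma~1]{GMM}, Regularity yields a nonconstant affine $u$ and, for each nonnull $A$, a functional $J_A:B_0\to\R$ such that $J_A(u\circ f)$ represents $\succsim_A$. Each $J_A$ is monotone and satisfies $J_A(a\varphi+b)=aJ_A(\varphi)+b$ for $a\ge0$ and $b\in\R$. Write $I=J_S$. Any finitely many functions and numbers can be moved into $u(X)$ by one positive affine map, so I work in $B_0$ throughout.

I use the following form of Lagrange duality. Let $K\subseteq\Delta(S)$ be compact and convex, let $\varphi,\chi\in B_0$, and suppose $\int\chi\,d\pi\ge t$ for some $\pi\in K$. Then
\begin{equation}\label{eq:lag}
\min\Big\{\int\varphi\,d\pi\ \Big|\ \pi\in K,\ \int\chi\,d\pi\ge t\Big\}
=\sup_{c\ge0}\ \min_{\pi\in K}\Big\{\int\varphi\,d\pi-c\Big(\int\chi\,d\pi-t\Big)\Big\}.
\end{equation}
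The inequality $\ge$ is immediate. If $v$ is below the left side, then the compact convex set $\{(\int\chi\,d\pi,\int\varphi\,d\pi)\mid\pi\in K\}$ misses $[t,\infty)\times(-\infty,v]$. Strict separation gives $a,b\ge0$ with $b\int\varphi\,d\pi-a\int\chi\,d\pi>bv-at$ on $K$. Feasibility forces $b>0$, so $c=a/b$ shows that the right side is at least $v$.

This also gives the dual-self representation. Let $\C_\chi=\{\pi\in\Delta(S)\mid\int\chi\,d\pi\ge I(\chi)\}$, which is nonempty since $I(\chi)\le\max\chi$. By \eqref{eq:lag} and monotonicity,
\[
\min_{\pi\in\C_\chi}\int\varphi\,d\pi=\sup_{c\ge0}\{\min(\varphi-c\chi)+cI(\chi)\}\le I(\varphi),
\]
with equality when $\chi=\varphi$. So $\PP=\{\C_\chi\mid\chi\in B_0\}$ represents $I$.

Lemmas \ref{lem:dual}--\ref{lem:rival} assume only Regularity, with $V_A^\rho$ as in \eqref{eq:V}. For MEU, take $\PP=\{\C\}$. Note that $V_A^\rho$ is nondecreasing in $\rho$ and that $m_A=-I(-\one_A)$. For nonnull $A$, define the \emph{plan equivalent}
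\[
e_A(\varphi,c)=c+\frac{I((\varphi-c)\one_A)}{m_A}.
\]
The following facts are immediate.
\begin{itemize}
\item[(e1)] $e_A(a\varphi+b,ac+b)=a\,e_A(\varphi,c)+b$ for $a\ge0$.
\item[(e2)] $I(\varphi Ac)=(1-m_A)c+m_Ae_A(\varphi,c)$. So $e_A(\cdot,c)$ ranks the plans with prize $c$.
\item[(e3)] $e_A(y,c)=y$ for constants $y\le c$. Hence $e_A(\varphi,c)\le\max\varphi$ when $c\ge\max\varphi$.
\item[(e4)] If $\succsim$ is MEU, then $e_A(\varphi,\cdot)$ is nondecreasing. Indeed, it is a minimum of affine functions with slopes $1-\pi(A)/m_A\ge0$.
\end{itemize}

\begin{lemma}\label{lem:dual}
For $\rho\in[0,1]$, $\varphi\in B_0$ and $x\in\R$,
\[
V_A^\rho(\varphi)\ge x\iff\sup_{c\ge x}\{e_A(\varphi,c)-\rho x-(1-\rho)c\}\ge0 .
\]
Moreover, $V_A^0(\varphi)\ge x\iff e_A(\varphi,x)\ge x$.
\end{lemma}

\begin{proof}
By (e1), take $x=0$. Put $t=\rho m_A$, and let
\[
G_\C=\min\Big\{\int_A\varphi\,d\pi\ \Big|\ \pi\in\C,\ \pi(A)\ge t\Big\},\qquad G=\sup_{\C\in\PP}G_\C .
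\]
By \eqref{eq:lag},
\[
G=\sup_{c\ge0}\{I((\varphi-c)\one_A)+tc\}=m_A\sup_{c\ge0}\{e_A(\varphi,c)-(1-\rho)c\}.
\]
If $t=0$, then also $G=I(\varphi\one_A)=m_Ae_A(\varphi,0)$, and the supremum over $\PP$ is attained. It therefore suffices to show that $V_A^\rho(\varphi)\ge0$ if and only if $G\ge0$.

If $V_A^\rho(\varphi)\ge0$, then for each $\varepsilon>0$ some $\C$ has $G_\C\ge-\varepsilon$, so $G\ge0$. If $V_A^\rho(\varphi)<-\varepsilon<0$, then every $\C$ contains a $\pi$ with $\pi(A)>0$, $\pi(A)\ge t$ and $\int\varphi\,d\pi_A<-\varepsilon$. Thus $G_\C<-t\varepsilon$ for every $\C$. This gives $G<0$, directly if $t>0$ and by attainment if $t=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
WPC holds at $A$ if and only if $J_A\ge V_A^0$. In that case
\[
1-\rho^*(A)=\sup\{e_A(\psi,1)\mid J_A(\psi)\le0\}\qquad\text{and}\qquad J_A\ge V_A^{\rho^*(A)} .
\]
\end{lemma}

\begin{proof}
By (e2) and Lemma~\ref{lem:dual}, $I(\varphi Ax)\ge x$ is equivalent to $V_A^0(\varphi)\ge x$. This proves the first claim.

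Assume WPC. If $J_A(\psi)\le0$, then $V_A^0(\psi)<1$, so $e_A(\psi,1)<1$. Also $e_A(0,1)=0$. The supremum thus lies in $[0,1]$. It equals $1-\rho^*(A)$, as one sees by normalizing $u(x)=0$ and $u(z)=1$ in \eqref{eq:rhostar}.

Write $r=\rho^*(A)$. If $r=0$, the last claim is WPC. Otherwise let $y=J_A(\varphi)$ and $x>y$. For $c\ge x$ we have $J_A\big((\varphi-y)/(c-y)\big)=0$, so (e1) gives
\[
e_A(\varphi,c)\le y+(1-r)(c-y)=rx+(1-r)c-r(x-y).
\]
By Lemma~\ref{lem:dual}, $V_A^r(\varphi)<x$. Letting $x\downarrow y$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:rival}
Suppose WPC holds at every event in $\A$, and let $\rho=\inf_{B\in\A}\rho^*(B)$. If $J_A\ne V_A^\rho$ for some $A\in\A$, then there are $B\in\A$, $\varphi,\psi\in B_0$ and $\delta>0$ such that $J_A(\varphi)>0\ge J_B(\psi)$ and
\begin{equation}\label{eq:rival}
e_A(\varphi,c)\le\theta c-\delta\quad\text{for all }c\ge0,\qquad\text{where }\theta=e_B(\psi,1)\in[0,1].
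\end{equation}
If $\rho<1$, one can take $\theta>0$. If $\rho=1$, one can take $\psi=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lower} gives $J_A\ge V_A^\rho$. After subtracting a constant, there is therefore a $\varphi$ with $J_A(\varphi)>0>V_A^\rho(\varphi)$. By Lemma~\ref{lem:dual}, there is $\delta>0$ such that $e_A(\varphi,c)\le(1-\rho)c-2\delta$ for all $c\ge0$. If $\rho=1$, take $\psi=0$.

If $\rho<1$, let $k=\max\varphi>0$ and $c_0=2(k+\delta)/(1-\rho)$. By Lemma~\ref{lem:lower}, there are $B$ and $\psi$ with $J_B(\psi)\le0$ and
\[
1-\rho\ge\theta\ge\max\{(1-\rho)/2,\ 1-\rho-\delta/c_0\}.
\]
For $c\le c_0$ we have $(1-\rho)c-2\delta\le\theta c-\delta$. For $c\ge c_0$, (e3) gives $e_A(\varphi,c)\le k\le\theta c-\delta$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:const}}

Here $\succsim$ is MEU. Consider the following condition on a family $\A$ of nonnull events.
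\begin{quote}
(E) If $A,B_1,\dots,B_n\in\A$ and $J_A(\varphi)>J_{B_i}(\psi_i)$ for all $i$, then there is $c\ge J_A(\varphi)$ with $e_A(\varphi,c)>e_{B_i}(\psi_i,c)$ for all $i$.
\end{quote}
Steps 1--3 show that (E) holds if and only if there is a $\rho$ with $J_A=V_A^\rho$ for all $A\in\A$.

\medskip\noindent\textbf{Step 1: a common threshold implies (E).} Put $x=J_A(\varphi)$. By Lemma~\ref{lem:dual}, the supremum over $c\ge x$ of $e_A(\varphi,c)-\rho x-(1-\rho)c$ is nonnegative. For each $i$, the supremum of $e_{B_i}(\psi_i,c)-\rho x-(1-\rho)c$ is negative. There are finitely many $i$, so any $c$ that comes close enough to the first supremum works.

\medskip\noindent\textbf{Step 2: (E) implies WPC.} Suppose $J_A(\psi)<x\le V_A^0(\psi)$. Apply (E) to the constant $x$, with $\psi$ as the only rival. This gives $c\ge x$ with $x=e_A(x,c)>e_A(\psi,c)$. But (e4) and Lemma~\ref{lem:dual} give $e_A(\psi,c)\ge e_A(\psi,x)\ge x$, a contradiction.

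\medskip\noindent\textbf{Step 3: (E) implies a common threshold.} Let $\rho=\inf_{B\in\A}\rho^*(B)$ and suppose $J_A\ne V_A^\rho$ for some $A\in\A$. Take $B,\varphi,\psi,\delta,\theta$ from Lemma~\ref{lem:rival}.

If $\rho=1$, then $e_A(\varphi,c)<0=e_B(0,c)$ for all $c\ge0$, which contradicts (E).

If $\rho<1$, choose $n$ with $n\delta\theta\ge\max\varphi$, and let $\psi_j=j\delta\psi$ for $j=0,\dots,n$. Then $J_B(\psi_j)\le0<J_A(\varphi)$. By (e1) and (e4),
\[
e_B(\psi_j,c)\ge e_B(\psi_j,j\delta)=j\delta\theta\quad\text{for }c\ge j\delta .
\]
If $j\delta\le c\le(j+1)\delta$ with $j<n$, then $j\delta\theta\ge\theta c-\delta\ge e_A(\varphi,c)$ by \eqref{eq:rival}. If $c\ge n\delta$, then $n\delta\theta\ge\max\varphi\ge e_A(\varphi,c)$ by (e3). So at every $c\ge0$ some $\psi_j$ does at least as well as $\varphi$, which contradicts (E).

\medskip\noindent\textbf{Step 4: the axioms.} By (e1) and (e2), Justifiable Planning at $A$ is (E) for $\A=\{A\}$. To pass from the axiom to (E), move the functions into $u(X)$, apply the axiom, and undo the affine maps. To pass from (E) to the axiom, rescale toward a prize whose utility is interior to $u(X)$, until the rescaled $c$ lies in $u(X)$. If $u$ is unbounded above, $c$ already lies there. This proves Theorem~\ref{thm:main}.

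In the same way, (e2) and (e3) show that Uniform Justifiable Planning is (E) together with the existence of $y\le c$ such that $e_A(\varphi,c)>y\ge e_{B_i}(\psi_i,c)$ for all $i$. So it implies (E). Conversely, suppose there is a common threshold. Take $c$ from (E) and put $y=\max_ie_{B_i}(\psi_i,c)$. For $c'>c\ge V_A^0(\varphi)$, Lemma~\ref{lem:dual} gives $e_A(\varphi,c')<c'$. By continuity, $y<e_A(\varphi,c)\le c$. This proves Theorem~\ref{thm:const}.\qed

\subsection{Proof of Proposition \ref{prop:unique}}

Let $J_A=V_A^\rho$ and $r=\rho^*(A)$. If $J_A(\psi)\le0$, Lemma~\ref{lem:dual} gives $e_A(\psi,1)<\rho x+1-\rho$ for every $x\in(0,1]$. Hence $\rho\le r$. Lemma~\ref{lem:lower} then gives $J_A\ge V_A^r\ge V_A^\rho=J_A$, so $r$ is a threshold.

Suppose $\rho<r$ and $x:=J_A(\varphi)>V_A^0(\varphi)$ for some $\varphi$. There is $\sigma\in\C$ with $\int_A(\varphi-x)\,d\sigma<0$. There is also $\pi\in\C$ with $\pi(A)\ge rm_A$ and $\int_A(\varphi-x)\,d\pi=0$. For small $\varepsilon>0$, the prior $(1-\varepsilon)\pi+\varepsilon\sigma$ passes the test at $\rho$ and gives $\varphi$ a conditional expectation below $x$. This contradicts $J_A=V_A^\rho$. So $\rho<r$ implies $J_A=V_A^0$, and then every number in $[0,r]$ is a threshold by monotonicity.\qed

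\subsection{Proof of Proposition \ref{prop:mrc}}

WPC gives $\C_A\subseteq\C_A^0$. So $\C_A$ is the set of updates of the nonempty compact set $R=\{\pi\in\C\mid\pi_A\in\C_A\}$. Let $t=\min_{\pi\in R}\pi(A)$. MRC gives $R=\{\pi\in\C\mid\pi(A)\ge t\}$. It remains to rule out $\min_{\pi\in\C}\pi(A)<t<m_A$.

By assumption there are $\sigma,\sigma'\in\C$ and $\kappa\in(0,1)$ with $\sigma'=\kappa\sigma$ on $A$. If $t$ lies strictly between the two extremes, then for small $\varepsilon>0$ there is $\nu\in\C$ such that $\pi=(1-\varepsilon)\nu+\varepsilon\sigma$ has $\pi(A)=t$. Define $\varepsilon'\in(\varepsilon,1)$ by $\kappa\varepsilon'/(1-\varepsilon')=\varepsilon/(1-\varepsilon)$, and let $\pi'=(1-\varepsilon')\nu+\varepsilon'\sigma'$. On $A$ we have $\pi'=\frac{1-\varepsilon'}{1-\varepsilon}\pi$. Thus $\pi'_A=\pi_A\in\C_A$ and $\pi'(A)<t$, contradicting the definition of $t$.\qed

\subsection{Proof of Proposition \ref{prop:menu}}\label{app:menu}

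Take Nora's $\C$ and $A$, with $X=\R$ and $u$ the identity. Then $m_A=1$. Fix $\tau\in[\frac25,\frac12)$, and let $\varphi=(3,-1)$ and $\psi=(1-4\tau,1+2\tau)$ on $A$. Write $\Phi(\pi)=\int_A\varphi\,d\pi$, $\Psi(\pi)=\int_A\psi\,d\pi$ and $N(\pi)=\pi(s_3)$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $v_1$ & $v_2$ & $v_3$ & $v_4$\\
\midrule
$N$ & $0$ & $1/2$ & $3/4$ & $3/4$\\
$\Phi$ & $1$ & $0$ & $-1/4$ & $3/4$\\
$\Psi$ & $1-\tau$ & $(2+\tau)/4$ & $(1+2\tau)/4$ & $(1-4\tau)/4$\\
\bottomrule
\end{tabular}
\end{center}
The set $\C$ is a quadrilateral. Its edges $v_1v_2$, $v_2v_3$, $v_3v_4$ and $v_4v_1$ correspond, in this order, to the inequalities
\begin{equation}\label{eq:edges}
\Phi+2N\ge1,\qquad\Phi+N\ge\tfrac12,\qquad N\le\tfrac34,\qquad\Psi+N\ge1-\tau .
\end{equation}
The second inequality and the edge $v_2v_3$ show that $V_A^{1/2}(\varphi)=0$ and that $V_A^\rho(\varphi)<0$ for $\rho<\frac12$. The fourth inequality and the edge $v_4v_1$ show that $V_A^\tau(\psi)=0$ and that $V_A^\rho(\psi)>0$ for $\rho>\tau$.

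Let $\C_A$ consist of the $\mu$ with $\mu(A)=1$ and $\frac14\le\mu(s_1)\le b$, where $b=(1+2\tau)/(6\tau)\in(\frac23,\frac34]$. Then $\C_A^1\subsetneq\C_A\subseteq\C_A^0$ and $J_A(\varphi)=J_A(\psi)=0$. No threshold gives both acts the value $0$, so $\succsim_A$ is not a PB update.

On $A$, every act has the form $y+a\varphi$ or $y+a\psi$ with $a\ge0$, and its conditional value is $y$. So $J_A=V_A^{1/2}$ on acts of the first form, $J_A=V_A^\tau$ on acts of the second, and $J_A\ge V_A^\tau$ on all acts.

Now let $f\succ_A g_i$ for $i=1,\dots,n$. If $f$ has the second form, then $J_A(f)=V_A^\tau(f)>V_A^\tau(g_i)$ for all $i$. Step~1 of the proof of Theorem~\ref{thm:main}, applied to $V_A^\tau$, supplies the prize.

Otherwise, normalize so that $f=\varphi$ on $A$. Then every rival has $y<0$, and $I(\varphi Ac)=c/2$ for $c\in[1,2]$. A rival $y+a\varphi$ yields a plan worth less than $c/2$, as evaluation at $v_2$ shows. Evaluation at $v_1$ and $v_4$ shows that a rival $y+a\psi$ can yield $c/2$ or more only if
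\[
a(4\tau-1)\le c\le 2a(1-\tau).
\]
For $a>0$, the ratio of these endpoints is $\kappa=2(1-\tau)/(4\tau-1)$, which tends to $1$ as $\tau\uparrow\frac12$. Choose $\tau$ with $\kappa^n<2$. Then $n$ such intervals cannot cover $[1,2]$. Any uncovered $c$ exceeds $J_A(f)=0$ and is the required prize.\qed

\subsection{Proof of Theorem \ref{thm:test}}

Write $J=J_A$ and $m=m_A$. After a positive affine change of its argument, any value of $I$ or $J$ is one observation. Primes denote a PB model that reproduces the observations under discussion.

\medskip\noindent\textbf{Part (i), Case 1: WPC fails.} Then $I(\psi Ax)\ge x>J(\psi)$ for some $\psi$ and $x$. Every PB update satisfies WPC, so these two values refute PB.

\medskip\noindent\textbf{Part (i), Case 2: WPC holds and $\rho^*(A)<1$.} Apply Lemma~\ref{lem:rival} with $\A=\{A\}$, so that $\theta>0$. Put $p=m(1-\theta)$ and $\eta=m\delta/2$. By (e2) and \eqref{eq:rival}, $I(\psi A1)=1-p$ and
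\[
F(c):=I(\varphi Ac)-(1-p)c=m\,[e_A(\varphi,c)-\theta c]\le-2\eta\quad\text{for }c\ge0 .
\]
By (e3), $F(c)\to-\infty$ as $c\to\infty$. So there is a least $c_1\ge0$ with $F(c_1+\eta)\le F(c_1)$. By continuity, this holds with equality if $c_1>0$. Observe
\[
J(\varphi),\quad J(\psi),\quad I(\psi A1),\quad I(\varphi Ac_1),\quad I(\varphi A(c_1+\eta)).
\]

Let $t'=\rho'm'$. I claim that $t'\le p$. This is clear if $t'=0$. Otherwise $J'(\psi)\le0$ gives a $\pi\in\C'$ with $\pi(A)\ge t'$ and $\int_A\psi\,d\pi\le0$. Hence $1-p=I'(\psi A1)\le1-t'$.

The function $F'(c)=I'(\varphi Ac)-(1-p)c$ is concave and $1$-Lipschitz, and it agrees with $F$ at $c_1$ and $c_1+\eta$. Concavity gives $F'\le F(c_1)$ on the part of $[0,\infty)$ outside $[c_1,c_1+\eta]$. The Lipschitz bound gives $F'\le F(c_1)+\eta$ inside that interval. Therefore
\[
I'(\varphi Ac)-(1-t')c\le F'(c)\le-\eta\quad\text{for all }c\ge0 .
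\]
By (e2) and Lemma~\ref{lem:dual}, $J'(\varphi)<0$. This contradicts $J(\varphi)>0$.

\medskip\noindent\textbf{Part (i), Case 3: WPC holds and $\rho^*(A)=1$.} Lemma~\ref{lem:lower} gives $J\ge V_A^1$, so $\C_A\subseteq\C_A^1$. The inclusion is strict because $\succsim_A$ is not a PB update. Since $\succsim_A$ is not a hidden refinement, there is $h\in B_0$ such that the set $M_h$ of its worst cases in $M$ is nonempty and has no member whose update lies in $\C_A$. These updates form a compact convex set. Separating it from $\C_A$ gives $\varphi\in B_0$ such that $J(\varphi)>0$ and, with $\chi=\varphi\one_A$,
\[
\int\chi\,d\pi<0\quad\text{for all }\pi\in M_h .
\]
Let $h^+=h+\one_{A^c}$. Then $I(h^+)=I(h)+1-m$, and the worst cases for $h^+$ are exactly the members of $M_h$.

There is $\eta>0$ with $I(h^+-\eta\chi)>I(h^+)$. If not, a worst case $\pi_\eta$ for $h^+-\eta\chi$ would satisfy
\[
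0\le\int h^+d\pi_\eta-I(h^+)\le\eta\int\chi\,d\pi_\eta
\]
for every $\eta>0$. A cluster point of $\pi_\eta$ as $\eta\downarrow0$ would then lie in $M_h$ and have $\int\chi\,d\pi\ge0$, which is impossible. Observe
\[
J(\varphi),\quad I(\one_{A^c}),\quad I(h),\quad I(h^+),\quad I(h^+-\eta\chi).
\]
The second value gives $m'=m$. Let $\pi\in\C'$ be a worst case for $h^+$. Then $1-\pi(A)\le I(h^+)-I(h)=1-m$, so $\pi$ is retained at every threshold. Also $\eta\int\chi\,d\pi\le I(h^+)-I(h^+-\eta\chi)<0$. Hence $J'(\varphi)<0$, a contradiction.

\medskip\noindent\textbf{Part (ii).} Let $D=\{\pi\in M\mid\pi_A\in\C_A\}$. This set is compact and convex, and its set of updates is $\C_A$. Given finitely many acts, choose for each a worst case in $D\cup(\C\setminus M)$, which the definition of a hidden refinement allows. Let $\C'$ be the convex hull of $D$ and the chosen priors. It is a compact subset of $\C$ that contains a worst case for each of the acts, so it gives them the same ex-ante values. Its maximum likelihood priors are exactly $D$, so its ML update is $\succsim_A$.

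\medskip\noindent\textbf{Part (iii).} Let $S=\{s_1,s_2,s_3\}$ and $A=\{s_1,s_2\}$. Let $\C$ consist of the priors within Euclidean distance $\frac1{10}$ of the segment $\{(\frac13+r,\frac13-r,\frac13)\mid|r|\le\frac1{10}\}$. This set lies in the interior of the simplex and has exactly one supporting line at each boundary point. The set $M$ is a nondegenerate segment in its boundary, and distinct points of $M$ have distinct updates. If an act has a worst case in $M$, uniqueness of the supporting line makes every point of $M$ a worst case. So $\C_A=\{\pi_A\}$ is a hidden refinement for any $\pi\in M$.

Next suppose that $\C$ has finitely many extreme points and that $\C_A\subsetneq\C_A^1$. Choose $\varphi$ with $J(\varphi)>V_A^1(\varphi)$. For large $c$, every worst case $\pi$ for $\varphi Ac$ lies in $M$ and has $\int\varphi\,d\pi_A=V_A^1(\varphi)$. Thus $\pi_A\notin\C_A$, and the refinement is not hidden.

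\medskip\noindent\textbf{Part (iv).} Use the preferences and notation of Section~\ref{app:menu}. They are neither PB nor a hidden refinement. Consider any four observations. If at most one is conditional, then $\C$ with threshold $\frac12$ or $\tau$ reproduces them. So suppose at most two are ex ante.

I give three PB models that reproduce all of $\succsim_A$, which amounts to giving both $\varphi$ and $\psi$ the value $0$. Each contains $v_1$, so $m'=1$. Let
\[
q=\big(\tfrac\tau4,\tfrac{3\tau}4,1-\tau\big),\qquad q'=\big(\tfrac b2,\tfrac{1-b}2,\tfrac12\big).
\]
Then $\Phi(q)=0\le\Psi(q)$ and $\Psi(q')=0\le\Phi(q')$. So $q$ satisfies all of \eqref{eq:edges}, and $q'$ satisfies the first three inequalities.
\begin{itemize}
\item[(a)] Take $\conv\{v_1,v_2,v_4\}$ with threshold $\tau$. Here $\Phi\ge0$ everywhere, with equality at the retained prior $v_2$.
\item[(b)] Take $\conv\{v_1,q,v_3,v_4\}$ with threshold $\tau$. Since $\tau\ge\frac25$, each of these four points satisfies $\Phi+N/(1-\tau)\ge1$. So $\Phi\ge0$ on the retained priors, with equality at $q$.
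\item[(c)] Take $\conv(\C\cup\{q'\})$ with threshold $\frac12$. Both $\Phi+N\ge\frac12$ and $\Psi+N\ge\frac12$ hold on this set. So $\Phi,\Psi\ge0$ on the retained priors, with $\Phi(v_2)=\Psi(q')=0$.
\end{itemize}
The sets in (a) and (b) lie in $\C$ and contain the edge $v_4v_1$, so they also give $\psi$ the value $0$.

For each act observed ex ante, pick a vertex of $\C$ that is a worst case. Unless both $v_2$ and $v_3$ are picked, (a) or (b) contains the picked vertices and reproduces the observations. If both are picked, use (c). The point $q'$ satisfies the inequalities of the edges that meet at $v_2$ and at $v_3$. It therefore lies in the cone that $\C$ generates at each of these vertices, and adding it changes neither minimum.\qed

\subsection{Proof of Theorem \ref{thm:dual}}

\noindent\textbf{Step 1: (ii) implies (i).} WPC follows from Lemma~\ref{lem:lower}. Let $f\succ_A x$ and $z\succ x$. Normalize $u(x)=0$, and put $\varphi=u\circ f$ and $a=J_A(\varphi)>0$. I claim that there is $c\ge a$ with
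\[
e_A(\varphi,c)>e_A(\psi,c)\quad\text{whenever }J_A(\psi)\le0 .
\]
If $\rho=0$, take $c=a$, since Lemma~\ref{lem:dual} gives $e_A(\varphi,a)\ge a>e_A(\psi,a)$. If $\rho>0$, Lemma~\ref{lem:dual} at level $a$ gives $c\ge a$ with $e_A(\varphi,c)>\rho a/2+(1-\rho)c$. The same lemma at level $a/2$ gives $e_A(\psi,c)<\rho a/2+(1-\rho)c$.

Now let $\lambda=u(z)/(u(z)+c)$, so that $u(z')=\lambda c$. If $x\succsim_A g$, apply the claim to $\psi=(u\circ g)/\lambda$. By (e1) and (e2), $(\lambda f+(1-\lambda)x)Az'\succ gAz'$.

\medskip\noindent\textbf{Step 2: (i) implies (ii).} Suppose $J_A\ne V_A^{\rho^*(A)}$, and apply Lemma~\ref{lem:rival} with $\A=\{A\}$. Normalize $u$ so that $u(x)=0$ is interior to $u(X)$. Multiplying $\varphi$ and $\delta$ by a small positive number preserves \eqref{eq:rival}, so we may assume $\varphi=u\circ f$. Then $f\succ_A x$. Choose $z\succ x$ with $u(z)$ so small that $u(z)\psi$ takes values in $u(X)$.

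Given any $\lambda\in(0,1]$, let $c=u(z')=(1-\lambda)u(z)$ and choose $g$ with $u\circ g=c\psi$. Then $x\succsim_A g$. By (e1) and \eqref{eq:rival},
\[
e_A(\lambda\varphi,c)\le\theta c-\lambda\delta<\theta c=e_A(c\psi,c).
\]
So $gAz'\succ(\lambda f+(1-\lambda)x)Az'$. As $\lambda$ was arbitrary, Strong Justifiable Planning fails.\qed

\end{document}
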